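\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Matrix Games with Rotationally Invariant Payoffs:\\ Mixed Strategies and Their Fluctuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Large zero-sum games are understood mainly when their payoffs are independent. We solve the game whose payoff matrix has arbitrary singular values and random singular vectors. For every aspect ratio, and every effective rank above half the smaller dimension, we prove that the value and the number of strategies in use are jointly Gaussian in the limit. We give their means, the variance of the value, and the distribution of strategy weights explicitly. For an $N\times N$ random orthogonal matrix, $N^{3/2}$ times the value tends to a Gaussian of variance $\pi^2/2$. The proof rests on an exact formula at finite size and uses no replicas.
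\end{abstract}

\maketitle

Two players with opposite interests and finitely many options form the simplest model of strategic conflict. The minimax theorem \cite{NM} guarantees that such a game has a value and optimal mixed strategies, but does not say what these look like when the options are many. Random payoffs turn this into a question about a disordered system. Cover \cite{Cover} found the probability that the value is positive, and the value and the number of strategies in use were studied numerically in \cite{FM} and bounded in \cite{Jon}. Berg and Engel \cite{BE} predicted both by the replica method, for independent payoffs and for weak correlations along rows and columns. Their calculation has been extended to finite temperature \cite{Ich}. More recently Cosson and Massouli\'e \cite{CM} proved that the value of a square game with standard Gaussian entries fluctuates on the scale $1/N$, and Zhou \cite{Zhou} obtained the joint Gaussian limit of value and support size for square games with independent symmetric entries. Much less is known for strongly dependent payoffs. For a random orthogonal matrix, Ref.~\cite{CM} bounds the standard deviation of the value by $O(N^{-3/2})$. The theory of convex regression with rotationally invariant matrices \cite{TH,RSF,GAK} gives leading orders, but not limit laws for fluctuations.

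This letter determines the joint limit law for rotationally invariant games with a general spectrum and any aspect ratio. We first write the law of the equilibrium exactly, as a sum over candidate supports. We then evaluate it near one point and find that this neighborhood already carries probability one, so no estimate elsewhere is needed. The count is of the Kac--Rice type used for Nash equilibria in \cite{Nash}. The variables in which we evaluate it are suggested by vector message passing \cite{RSF}. Disposing of the tails through the total mass is Scheff\'e's argument, which is also used in \cite{Zhou}.

Player $X$ chooses a row and player $Y$ a column of an $N\times M$ matrix $C$, and $Y$ pays the entry to $X$. As in \cite{BE} we scale the weights $x_i\ge0$ of $X$ to sum to $N$, so that $\nu_c=\max_x\min_j\sum_ix_iC_{ij}$ is $N$ times the usual value. We take $C=UDV^T$, with $U,V$ independent Haar orthogonal matrices and $D$ a fixed rectangular diagonal matrix. Let $\mu_N$ be the empirical distribution of the $N$ eigenvalues $z$ of $CC^T$. We assume that $\alpha_N=M/N\to\alpha\in(0,\infty)$ and that $\mu_N$ converges weakly to a probability measure $\mu$. The effective rank is $\rho=\mu((0,\infty))\le\min(1,\alpha)$. No moment of $\mu$ is required. Random singular values are covered by conditioning on them.

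Each player will be described by three numbers $\kappa,\tau,m$ and the combinations
\begin{equation}\label{def}
K=\kappa(1-\kappa),\qquad a=\tau m,\qquad v=K-a,\qquad f=aK/v .
\end{equation}
Let $G$ be the standard Gaussian density and $H(\tau)=\int_\tau^\infty G$. We call
\begin{equation}\label{curve}
\kappa=H(\tau),\qquad m=\bar m(\tau):=G(\tau)-\tau H(\tau)
\end{equation}
the {\it Gaussian curve}. On it $f$ is a function $\bar f(\kappa)$. If $g$ is a standard Gaussian and $g_\tau=(g-\tau)_+$, then on the curve $\E g_\tau=m$, $\E gg_\tau=\kappa$ and $\E g_\tau^2=\kappa-a$. Hence $v>0$ by the Cauchy--Schwarz inequality, and $f$ has the sign of $\tau$.

The spectrum enters through $\omega=z/(z+\gamma^2)$, with $\gamma>0$, and
\begin{equation}
\bar\kappa(\gamma)=\int\omega\,d\mu,\qquad \zeta=\int\omega(1-\omega)\,d\mu,\qquad
\vartheta=\frac1\zeta\int\omega^2(1-\omega)\,d\mu<1 .
\end{equation}
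Thus $d\bar\kappa/d\ln\gamma^2=-\zeta$ and $d\zeta/d\bar\kappa=1-2\vartheta$. We label the players by $l=1,2$ and put $\alpha_1=1$, $\alpha_2=\alpha$. Place both on the Gaussian curve, at $\kappa_l=\kappa/\alpha_l$ with $\kappa=\bar\kappa(\gamma)$, and determine $\gamma,t>0$ from
\begin{equation}\label{fp}
\bar f(\kappa_1)=\zeta\,(1/t-1),\qquad \alpha\bar f(\kappa_2)=\zeta\,(t-1).
\end{equation}
Finally set
\begin{equation}\label{val}
\nu=\frac{\gamma f_1\sqrt{t\,v_1v_2}}{\alpha(1-\kappa_1)(1-\kappa_2)\,m_1m_2}.
\end{equation}
We write $\kappa_N,\nu_N$ for the same quantities computed from $\alpha_N,\mu_N$. Our result is the following.

{\it Let $\rho>\frac12\min(1,\alpha)$. Then (\ref{fp}) has a unique solution. With probability tending to one the optimal strategies are unique, and both use the same number $k$ of pure strategies. The pair
\begin{equation}\label{clt}
\Big(\sqrt N(\nu_c-\nu_N),\ \ (k-N\kappa_N)/\sqrt N\Big)
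\end{equation}
converges in law to a centered Gaussian vector. For $\alpha=1$ its components are independent, with variances $\pi^2\gamma^2/2$ and $1/8$. For $\alpha\ne1$ the first component has variance
\begin{equation}\label{var}
\frac{\nu^2}{4}\left[\frac1\zeta+\sum_{l=1,2}\frac1{\alpha_l}
\left(\frac{V_l}{a_l^2}-\frac{v_l}{K_l(K_l+v_l)}\right)\right],
\end{equation}
where
\[
V=(3+\tau^2)(\kappa-a)-2a-(\kappa-a)^2-2\kappa^2-\frac{4v^2}{K+v}.
\]
For each $h\ge0$, the fraction of strategies with $x_i>h$ tends in probability to $\theta(h)=H(\tau_1+m_1h)$.}

\medskip
We begin with the existence of a solution. For $\alpha=1$, Eq.~(\ref{fp}) forces $t=1$ and $\kappa=1/2$, which fixes $\gamma$. Otherwise we may exchange the players and assume $\alpha<1$. Then $\tau_2<0<\tau_1$, $t=-\alpha f_2/f_1$, and (\ref{fp}) is equivalent to
\begin{equation}\label{phi}
\Phi(\kappa):=\frac1\zeta+\frac1{f_1}+\frac1{\alpha f_2}=0,\qquad \frac\alpha2<\kappa<\min(\tfrac12,\rho).
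\end{equation}
At the lower end $\Phi\to-\infty$. Jensen's inequality gives $\zeta\le\kappa(1-\kappa/\rho)\le\alpha K_2$. Since $1/f=1/a-1/K$, it follows that $\Phi\ge1/f_1+1/(\alpha a_2)$. Hence $\Phi>0$ near the upper end: there $f_1\to0$ if $\rho\ge1/2$, $a_2\to-\infty$ if $\rho=\alpha<1/2$, and $\zeta\to0$ in the remaining case. So a root exists. At any root $\zeta^2(1-t)^2\Phi'=\Delta$, where
\begin{equation}\label{Delta}
\Delta=(2\vartheta-1)(1-t)^2-t^2\bar f'(\kappa_1)-\bar f'(\kappa_2).
\end{equation}
We show below that $\Delta>0$ at every solution of (\ref{fp}), so the root is unique. The Jacobian of (\ref{fp}) is proportional to $\Delta$, see (\ref{jac}), so the solution for $\alpha_N,\mu_N$ converges to it.

We now derive the exact formula. Write $u=Cy$ and $w=C^Tx$. Let $S$ be a set of $k$ rows and $T$ a set of $k$ columns. Consider the event that the block $C_{ST}$ is invertible and that there are $x,y\ge0$, with supports $S,T$, such that $u$ is constant on $S$ and strictly smaller elsewhere, while $w$ is constant on $T$ and strictly larger elsewhere. Then $x,y$ are optimal after normalization. Any optimal strategy of $X$ must live on $S$ and equalize the columns in $T$, so it equals $x$, and likewise for $Y$. These events are therefore disjoint. Let $\mathcal A_k$ be their union for given $k$. The conditions on $(x,u)$ and on $(y,-w)$ have the same form. We therefore give formulas for one player, with $n$ standing for $N$ or $M$.

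Take $x,y$ to be unit vectors for the moment. The law of $C$ is unchanged by rotations acting separately on $S$, $T$ and their complements. Undoing a random such rotation turns the constant unit vectors on $S$ and $T$ into independent uniform unit vectors $e,e'$. The candidates are $y\propto C_{ST}^{-1}e$ and $x\propto(C_{ST}^T)^{-1}e'$. Their common sign is chosen to make $x\cdot e$ positive, and then $y\cdot e'$ is positive too. Before this choice of sign, $y$ has density $|\det C_{ST}|\,|C_{ST}y|^{-k}$ relative to the uniform measure, and similarly for $x$.

The rotations that remain leave two directions uniformly distributed: that of the part of $x$ orthogonal to the constant vector on $S$, and that of $u$ outside $S$. The inequalities on $(x,u)$ thus hold with a probability $\Gamma$ that depends only on $k$ and the cosines
\[
r=x\cdot u/|u|,\qquad c=|x\cdot u|/|P_Su| ,
\]
where $P$ denotes orthogonal projection. Passing to the singular bases, we obtain for any function $\Psi\ge0$ of $k,\ x\cdot u,\ |u|,\ |w|,\ c_1,\ c_2$
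\begin{equation}\label{exact1}
\E[\Psi;\mathcal A_k]=\binom Nk\binom Mk\,
\E\left[\frac{\det^2(P_EDP_F)}{|P_Eu|^k\,|P_Fw|^k}\,\Gamma_1\Gamma_2\Psi\right].
\end{equation}
On the right $x,y$ are uniform unit vectors, $u=Dy$ and $w=D^Tx$. The spaces $E\ni x$ and $F\ni y$ are independent uniform $k$-dimensional subspaces.

Because the determinant appears squared, it can be averaged exactly. Put $E_0=E\cap u^\perp$ and $F_0=F\cap w^\perp$. The form $P_EDP_F$ is block diagonal for the splittings $\mathbb Rx\oplus E_0$ and $\mathbb Ry\oplus F_0$. Its determinant is therefore $\pm(x\cdot u)\det(P_{E_0}DP_{F_0})/(c_1c_2)$. Choose an orthonormal basis of $u^\perp$ that contains the unit vector $\tilde x$ along the projection of $x$. Likewise choose a basis of $w^\perp$ containing $\tilde y$. Then
\[
\cos^2\varphi:=|P_{E_0}\tilde x|^2=(1-c^2)/(1-r^2).
\]
Given $c$, the law of $E_0$ is invariant under signed permutations of the other $n-2$ basis vectors. The cross terms in the Cauchy--Binet expansion therefore vanish on average, and
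\begin{equation}\label{CB}
\E\big[{\det}^2(P_{E_0}DP_{F_0})\,\big|\,x,y,c_1,c_2\big]=\sum_{|I|=|J|=k-1}\pi_I\pi_J\,{\det}^2D_{IJ}.
\end{equation}
The minors are taken in the chosen bases. The weight $\pi_I$ is $\cos^2\varphi/\binom{n-2}{k-2}$ if $\tilde x\in I$, and $\sin^2\varphi/\binom{n-2}{k-1}$ otherwise.

To average the remaining factor, consider the pairs $(x,u)$ with $x\ge0$ supported on $S$, $u=\ell$ on $S$, and $u\le\ell$ elsewhere. Let $Z(\ell;\cdot,\cdot,\cdot)$ be the density of $(|x|^2,\sum_ix_i,|u|^2)$ under Lebesgue measure on this set, and let $\Omega_n$ be the area of the unit sphere in $\mathbb R^n$. For independent uniform unit vectors $x\in\mathbb R^S$ and $u\in\mathbb R^n$, polar coordinates for $P_Su$ give
\[
\E\big[|P_Su|^{-k}\Gamma;\,d\Sigma,d\ell\big]=\frac4{\Omega_n}Z(\ell;1,\Sigma,1)\,d\Sigma\,\frac{d\ell}{|\ell|},
\qquad \Sigma=\sqrt k\,c,\quad r=\ell\Sigma .
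\]
We divide by the density $(\Omega_{n-1}/\Omega_n)(1-r^2)^{(n-3)/2}$ of $r$ and restore the length of $u$:
\begin{equation}\label{side}
|x\cdot u|\;\E\big[|P_Eu|^{-k}\Gamma;\,dc\,\big|\,r\big]
=\frac{4\,|u|^{1-k}\,Z(r/\Sigma;1,\Sigma,1)}{\Omega_{n-1}(1-r^2)^{(n-3)/2}}\,d\Sigma .
\end{equation}

We next introduce coordinates adapted to (\ref{def}). Let $x,u$ have arbitrary lengths and put $\kappa=k/n$. The function $\chi^k|x-\chi u|^{-n}$ of $\chi>0$ has a unique critical point, its maximum, given by
\[
(x-\chi u)\cdot\big(\kappa x+(1-\kappa)\chi u\big)=0 .
\]
With $A=|x-\chi u|^2/n$ and $f=\chi\,x\cdot u/(nA)$ this gives
\begin{equation}\label{gram}
|x|^2=nA(1-\kappa+f),\qquad \chi^2|u|^2=nA(\kappa+f).
\end{equation}
Put $\lambda=\chi(1-\kappa)/\kappa$, $x'=x/\Lambda$, $u'=\lambda u/\Lambda$ and $g=x'+u'$, with $\Lambda>0$ chosen so that $|g|^2=n$. The condition on $\chi$ then reads $g\cdot x'=k$.

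At an equilibrium, $x'_i=(g_i-\tau)_+$ and $u'_i=\min(g_i,\tau)$, where $\tau$ is the value of $u'$ on $S$. With $m=\sum_ix'_i/n$, all the relations (\ref{def}) hold exactly, and
\begin{equation}\label{rel}
x'\cdot u'=na,\qquad |x'|^2=n(\kappa-a),\qquad |u'|^2=n(1-\kappa-a),\qquad \Lambda^2v=(1-\kappa)^2A .
\end{equation}
We may thus use $(\kappa,f,m)$ in place of $(k,r,c)$. These sample values need not lie on the Gaussian curve. We measure their distance from it by
\[
R=\kappa-H(\tau),\qquad R'=m-\bar m(\tau).
\]
For the two players together, $\hat\gamma=(\chi_1\chi_2)^{-1/2}$ and $\hat t=A_1\chi_2/(A_2\chi_1)$ do not depend on the lengths of $x$ and $y$, and $\alpha_Nf_2=-\hat tf_1$. Inserting (\ref{rel}) into $\nu_c=N\,x\cdot u/(\sum_ix_i\sum_jy_j)$ shows that $\nu_c$ is given {\it exactly} by (\ref{val}), evaluated at the sample values and at $\hat\gamma,\hat t,\alpha_N$.

The Gaussian weight of $g$ is $(2\pi e)^{-n/2}$, since $|g|^2=n$. Hence
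\[
\binom nkZ(\tau;|x'|^2,nm,|u'|^2)=(2\pi e)^{n/2}p .
\]
Here $p$ is the joint density, for a standard Gaussian vector $g$, of the number of components above $\tau$ and of $\sum_i(g_i-\tau)_+$, $|g|^2$ and $\sum_ig_i(g_i-\tau)_+$, taken at the point $(k,nm,n,k)$. Multiplying $x$ and $u$ by $\sigma_1$ and $\sigma_2$ multiplies $Z$ by $\sigma_1^{k-3}\sigma_2^{n-k-2}$. We use this in (\ref{side}), and we write $|u|^{1-k}|w|^{1-k}$ as $(|u|/|x|)^{1-k}(|w|/|y|)^{1-k}$. Equations (\ref{exact1})--(\ref{side}) then become
\begin{gather}
\E[\Psi;\mathcal A_k]=\int dx\,dy\;\delta(\ln|x|)\,\delta(\ln|y|)\sum_{I,J}{\det}^2D_{IJ}\int dW_I\,dW_J\,\Psi,\label{exact2}\\
dW_I=\pi_I\,\frac{4\kappa\,\lambda^{k-1}(2\pi e)^{n/2}}{\Omega_n\Omega_{n-1}\,m^2\Lambda^n\,(n^2v)^{(n-3)/2}}\;p\;dm .\nonumber
\end{gather}
No approximation has been made so far.

Now let $\Theta$ be $\sqrt N$ times the deviation of $(k/N,f_1,f_2,\hat\gamma,\hat t,m_1,m_2)$ from the solution of (\ref{fp}) for $\alpha_N,\mu_N$. Let $\Psi\ge0$ be a continuous function of $\Theta$ with compact support. The sign $\simeq$ will mean that a ratio tends to one uniformly on this support, so smooth prefactors may be evaluated at the limiting solution.

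The number of $g_i$ above $\tau$ is binomial. Given this number, the other three statistics are linear in sums of independent truncated Gaussians and their squares. The characteristic functions of the summands decay at least like the inverse square root of their argument, uniformly for bounded $\tau$. By the local limit theorem for densities \cite{LLT}, $p$ is therefore asymptotic to the Gaussian density with the same mean and covariance.

Put $\phi=gg_\tau-1_{g>\tau}$. Gaussian integration by parts gives $\E[\phi\,\psi(g)]=\E[g_\tau\psi'(g)]$. Thus $\phi$ is centered, and the covariance matrix of $(g^2,\phi)$ has entries $2$, $2\kappa$, $2\kappa-a$ and determinant $2(K+v)$. Both $\sum_ig_i^2$ and $\sum_i\phi(g_i)$ are evaluated exactly at their means, so
\begin{equation}\label{llt}
p\simeq\frac{q(R,R')}{2\pi n^3\sqrt{2(K+v)}} .
\end{equation}
Here $q$ is a centered Gaussian density. Its covariance is $1/n$ times that of $(1_{g>\tau},g_\tau)$ after removing the projections on $g^2-1$ and $\phi$. This covariance is nonsingular, because the four functions and the constant are linearly independent.

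We have $\binom nk\pi_I\simeq b_I$, where $b_I$ equals $b'=\cos^2\varphi/\kappa^2$ if $\tilde x\in I$ and $b=\sin^2\varphi/K$ otherwise. By (\ref{rel}),
\begin{equation}\label{cos}
\cos^2\varphi=\frac{[\kappa(\kappa-a)-m^2]\,(1-\kappa-a)}{\kappa v}.
\end{equation}
On the Gaussian curve this lies strictly between $0$ and $1$, because $m^2<\kappa(\kappa-a)$ and $\kappa\tau^2<1-\kappa-a$. Using $\Omega_n\Omega_{n-1}=2(2\pi)^{n-1}/(n-2)!$ and Stirling's formula we find
\[
dW_I\simeq b_I\,\frac{2(2\pi n)^2\kappa^2\sqrt{Kv^3}}{(1-\kappa)m^2}\;\chi^{k-1}(2\pi eA)^{-n/2}\,p\,dm .
\]
Let $\mathcal N_{A'}$ be the centered Gaussian density on $\mathbb R^n$ with covariance $A'$ times the identity. The maximum of $\chi'^k\mathcal N_{A'}(x-\chi'u)$ over $A',\chi'$ is $\chi^k(2\pi eA)^{-n/2}$. By (\ref{gram}), the Hessian of its logarithm in $(\ln A',\ln\chi')$ has determinant $n^2(2K+f)/2$, and $2K+f=K(K+v)/v$. Laplace's method lets us trade the maximum for an integral. Together with (\ref{llt}) this gives
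\begin{equation}\label{W}
dW_I\simeq b_I\,\frac{\kappa^3v}{m^2}\,q(R,R')\,dm\int d\ln A'\,d\ln\chi'\;\chi'^{\,k-1}\mathcal N_{A'}(x-\chi'u).
\end{equation}

We insert (\ref{W}) for both players into (\ref{exact2}) and rescale $x$ and $y$ so that $A_1'=t'$, $A_2'=1$ and $\chi_1'=\chi_2'=1/\gamma'$. The integrals over the two scale factors remove the delta functions and leave the measure $2\,d\ln t'\,d\ln\gamma'^2$. From now on $D$, $u$ and $w$ are measured in units of $\gamma'$. The substitution $\xi=x-u$, $\eta=y+w$ has determinant $\det(1+DD^T)$, so
\begin{gather}
\sum_k\E[\Psi;\mathcal A_k]\simeq2\prod_l\frac{\kappa_l^3v_l}{m_l^2}\int d\ln t'\,d\ln\gamma'^2\;
\E_{\xi,\eta}\sum_kw_k\int dm_1\,dm_2\;q_1q_2\Psi,\label{master}\\
w_k=\frac1{\det(1+DD^T)}\sum_{|I|=|J|=k-1}b_Ib_J\,{\det}^2D_{IJ}.\nonumber
\end{gather}
The components of $\xi$ and $\eta$ are independent centered Gaussians, of variance $t'$ and $1$ respectively. Since we seek a lower bound, we need only consider $t',\gamma'$ within $O(N^{-1/2})$ of the solution.

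In a singular mode with singular value $d$ we have $\omega=d^2/(1+d^2)$ and
\begin{equation}\label{modes}
x=(1-\omega)(\xi+d\eta),\qquad y=(1-\omega)(\eta-d\xi).
\end{equation}
Unpaired modes have $d=0$. Put $s=\zeta(1-t')$. The quadratic forms $x\cdot u$, $|x|^2$, $|u|^2$, $|y|^2$, $|w|^2$ have means $N$ times
\begin{equation}\label{means}
s,\qquad t'(1-\bar\kappa)+s,\qquad t'\bar\kappa+s,\qquad \alpha-\bar\kappa-s,\qquad \bar\kappa-s ,
\end{equation}
evaluated with $\alpha_N,\mu_N,\gamma'$. They are sums over independent modes, with coefficients that are bounded and continuous in $\omega$. They therefore obey a joint central limit theorem, possibly with a singular covariance.

It remains to evaluate the weights $w_k$. On $\mathbb R^N\oplus\mathbb R^M$ let
\[
L=\begin{pmatrix}0&D\\-D^T&0\end{pmatrix},\qquad \mathcal R=(1+L)^{-1}.
\]
The principal minors of $L$ are the $\det^2D_{IJ}$. Let $B$ be diagonal in the chosen bases, with entry $0$ on $u$ and $w$, entry $b'_l/b_l$ on $\tilde x$ and $\tilde y$, and entry $1$ elsewhere. Then
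\[
\sum_kw_k=b_1b_2\,\frac{\det(1+BL)}{\det(1+L)}=b_1b_2\det\big[B+(1-B)\mathcal R\big].
\]
Only the span of $x,u,y,w$ contributes to the last determinant. With $\beta_l=b_l-b_l'$, the sum is $\beta_1\beta_2$ times the determinant on this span of the form
\[
\mathcal R+\frac{b_1'}{\beta_1}\tilde x\tilde x^T+\frac{b_2'}{\beta_2}\tilde y\tilde y^T .
\]
The case $\beta_l=0$ follows by continuity. We evaluate this form between the row vectors $x+w,\ y-u,\ -w,\ u$ and the column vectors $x-w,\ y+u,\ w,\ -u$. We use $(1+L)x=x-w$, $(1+L)y=y+u$ and their transposed analogues, together with (\ref{modes}). The resulting matrix, divided by $N$, tends in probability to
\begin{equation}\label{matrix}
\begin{pmatrix}
tQ_1+s&s&0&-s\\
-s&\alpha Q_2-s&s&0\\
0&-s&-t\zeta-s\vartheta&s\vartheta\\
s&0&-s\vartheta&-\zeta+s\vartheta
\end{pmatrix},
\qquad Q=1-\kappa+\frac{b'}\beta\,\frac{(1-\kappa)^2}{1-\kappa-a}.
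\end{equation}
Since $s=\zeta(1-t)=tf_1=-\alpha f_2$, its determinant is
\begin{equation}\label{bracket}
\alpha t\,\zeta^2Q_1Q_2\left[t+(1-t)^2\vartheta+t^2\frac{f_1}{Q_1}+\frac{f_2}{Q_2}\right].
\end{equation}

On the Gaussian curve $m+\tau\kappa=G$ and $da/d\kappa=2\tau\kappa/G-1$. With (\ref{cos}) and (\ref{def}) these give
\[
\beta Q=\frac{mG}{\kappa^3},\qquad
\beta=\frac{mG(1-\kappa-a)-K^2}{\kappa^2Kv},\qquad
1+\bar f'=-\frac{2\tau\kappa}{Gv^2}\big[mG(1-\kappa-a)-K^2\big].
\]
Hence $f/Q=-(1+\bar f')/2$, and the bracket in (\ref{bracket}) equals $\Delta/2$. To return to an orthonormal basis we divide by the Gram determinants of $(x,u)$ and $(y,w)$. By (\ref{gram}) each is asymptotic to $n^2A^2(K+f)=n^2A^2K^2/v$. Thus, in probability,
\begin{equation}\label{mass}
\sum_kw_k\to\mathcal D=\frac{\zeta^2\Delta}{2\alpha t}\prod_l\frac{m_lG_lv_l}{\kappa_l^3K_l^2}.
\end{equation}

This identity also proves $\Delta>0$. All terms of $\sum_kw_k$ are nonnegative, so $\mathcal D$ is at least its value for $b_l'=0$. In that case $Q=1-\kappa$, and the bracket in (\ref{bracket}) is
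\[
t+(1-t)^2\vartheta+(1-t)\left[\frac{t\zeta}{1-\kappa}-\frac{\zeta}{\alpha-\kappa}\right].
\]
The Cauchy--Schwarz inequality gives $\zeta\le\vartheta(\rho-\kappa)\le\vartheta\min(1-\kappa,\alpha-\kappa)$. The bracket is therefore at least $t[1-(1-t)\vartheta]>0$ for $t\le1$, and at least $t-(t-1)\vartheta>0$ for $t\ge1$. The argument applies to any solution of (\ref{fp}).

To find how the mass $\mathcal D$ is spread over $k$, multiply $w_k$ by $e^{\epsilon(k-1)/\sqrt N}$, with $\epsilon$ real. This rescales $L$ by $e^{\epsilon/2\sqrt N}$. Since $L$ is antisymmetric, $\mathcal R$ changes by $O(N^{-1/2})$ in norm, and the limit (\ref{matrix}) is unaffected. The only other change is the factor
\[
\prod_{\rm modes}\big(1-\omega+\omega e^{\epsilon/\sqrt N}\big)=\exp\big[\epsilon\sqrt N\,\bar\kappa_N(\gamma')+\epsilon^2\zeta/2+o(1)\big],
\]
where $\bar\kappa_N$ is $\bar\kappa$ computed from $\mu_N$. Convergence of Laplace transforms implies weak convergence \cite{Curtiss}. So under $w_k/\mathcal D$ the number $k$ is asymptotically Gaussian, with mean $N\bar\kappa_N(\gamma')$ and variance $N\zeta$, and is asymptotically independent of $\xi,\eta$. Comparing (\ref{means}) with (\ref{gram}), we conclude that
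\begin{equation}\label{spec}
(k/N,\,f_1,\,f_2,\,\hat\gamma,\,\hat t\,)=\big(\bar\kappa,\ \zeta(1/t'-1),\ \zeta(t'-1)/\alpha,\ \gamma',\ t'\big)+N^{-1/2}\,\Xi .
\end{equation}
The first term on the right is evaluated with $\alpha_N,\mu_N,\gamma'$. The noise $\Xi$ has a centered Gaussian limit, which does not depend on the $O(N^{-1/2})$ displacement of $t',\gamma'$.

We can now integrate (\ref{master}). For fixed $\Xi$, the map from $(\ln t',\ln\gamma'^2,m_1,m_2)$ to $(R_1,R_1',R_2,R_2')$ is asymptotically affine. For each player, $(R,R')$ vanishes on the Gaussian curve, and $|\partial(R,R')/\partial(f,m)|=Gv^2/(mK^2)$ at fixed $\kappa$. Moreover, by (\ref{spec}) and (\ref{Delta}),
\begin{equation}\label{jac}
\left|\frac{\partial\big(f_1-\bar f(\kappa_1),\,f_2-\bar f(\kappa_2)\big)}{\partial(\ln t',\ln\gamma'^2)}\right|=\frac{\zeta^2\Delta}{\alpha t}.
\end{equation}
The Jacobian of the map is therefore
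\[
\frac{\zeta^2\Delta}{\alpha t}\prod_l\frac{G_lv_l^2}{m_lK_l^2}=2\,\mathcal D\prod_l\frac{\kappa_l^3v_l}{m_l^2},
\]
which is exactly the prefactor in (\ref{master}). Fatou's lemma gives
\begin{equation}\label{fatou}
\liminf_{N\to\infty}\sum_k\E[\Psi(\Theta);\mathcal A_k]\ge\E\,\Psi(\Theta_\infty).
\end{equation}
The vector $\Theta_\infty$ is obtained by drawing $\Xi$, $(R_1,R_1')$ and $(R_2,R_2')$ independently from their limiting Gaussian laws, and solving the four linearized equations for $t',\gamma',m_1,m_2$. It is a centered Gaussian vector, of total mass one. Since the $\mathcal A_k$ are disjoint, (\ref{fatou}) implies that their union has probability tending to one and that $\Theta$ converges in law to $\Theta_\infty$. The value is the smooth function (\ref{val}) of the sample variables, so (\ref{clt}) follows, with its covariance fixed by the same linear system.

We turn to the variances. For $\alpha=1$ we have $t=1$ and $\tau_l=f_l=0$. To first order, $\delta f_2=-\delta f_1$, $R_l=\delta\kappa+\delta f_l$ and $\delta\nu_c=2\pi\gamma\,\delta f_1$. Thus
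\[
\delta\kappa=(R_1+R_2)/2,\qquad \delta\nu_c=\pi\gamma(R_1-R_2).
\]
At $\tau=0$ the function $1_{g>0}$ is uncorrelated with $g^2$ and $\phi$, so each $R_l$ has variance $1/(4N)$. This gives the stated variances and the independence.

For $\alpha\ne1$ we use $\alpha_Nf_2=-\hat tf_1$ to write (\ref{val}) as
\[
\nu_c^2=-\frac{\hat\gamma^2}{\alpha_N}\prod_l\frac{\tau_l\kappa_l}{m_l(1-\kappa_l)} .
\]
For each player, $R-\tau R'=\delta\kappa+m\,\delta\tau-\tau\,\delta m$ to first order. Taking the logarithmic derivative and using (\ref{phi}), we obtain
\begin{equation}\label{lin}
\frac{\delta\nu_c}{\nu}=\frac{R_0}{2\zeta}+\sum_l\frac{R_l-\tau_lR_l'}{2a_l},\qquad R_0=\frac kN-\bar\kappa_N(\hat\gamma).
\end{equation}
To first order $R_0$ depends only on $\Xi$, so the three terms are independent.

Since $1_{g>\tau}-\tau g_\tau=g_\tau^2-\phi$, the variance of $R-\tau R'$ is $1/n$ times that of $g_\tau^2$ after removing its projections on $g^2-1$ and $\phi$. We have $\E g_\tau^4=(3+\tau^2)(\kappa-a)-2a$, and the covariances of $g_\tau^2$ with $g^2$ and $\phi$ are $2\kappa$ and $2(\kappa-a)$. The variance is therefore $V/n$.

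For $R_0$ we linearize the condition that defines $\chi_l$. This gives $\ln(\chi_l/\chi_l')=S_l/[N\alpha_l(2K_l+f_l)]$, where
\[
S_1=k-N+N\,\frac{x\cdot\xi}{|\xi|^2},\qquad S_2=k-M+M\,\frac{y\cdot\eta}{|\eta|^2}.
\]
By (\ref{modes}) and the independence of $k$, the $S_l$ are asymptotically uncorrelated. They have variances $N\alpha_l(2K_l+f_l)$, and each has covariance $N\zeta$ with $k$. Since $R_0=k/N-\bar\kappa_N(\gamma')-\zeta\sum_l\ln(\chi_l/\chi'_l)$ to first order, its variance is $1/N$ times
\[
\zeta-\zeta^2\sum_l\frac1{\alpha_l(2K_l+f_l)} .
\]
Inserting these variances into (\ref{lin}) proves (\ref{var}).

The distribution of weights follows from the rotations used for (\ref{exact1}). Given $S$ and $\Theta$, the vector $x'$ is uniform among the positive vectors on $S$ with the prescribed sum and norm. This is the law of $k$ independent copies of $g-\tau$ given $g>\tau$, conditioned on their sum and their sum of squares. Both sums lie within $O(\sqrt N)$ of their means. By the local limit theorem, either half of the components then has a bounded density relative to independent copies, so the law of large numbers applies to it. Since $x_i=x_i'/m_1$, we obtain $\theta(h)=H(\tau_1+m_1h)$. This completes the proof.

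\medskip
The condition on the rank marks a real transition. Suppose that $C$ has rank $j\le(\frac12-\varepsilon)\min(N,M)$. Its column space is distributed as that of an $N\times j$ Gaussian matrix. By Wendel's formula \cite{Wendel}, the convex hull of the rows of such a matrix misses the origin with probability $2^{1-N}\sum_{i<j}\binom{N-1}{i}$, which is exponentially small. Outside this event $X$ has a strategy with $C^Tx=0$. The same argument applies to $Y$, so $\nu_c=0$ exactly, with probability exponentially close to one.

For square games above the transition, the centering is $\nu_N=0$ and $\kappa_N=1/2$ for every spectrum. The spectrum enters only through the solution of
\begin{equation}
\int\frac{z}{z+\gamma^2}\,d\mu(z)=\frac12 .
\end{equation}
For a Haar orthogonal matrix $\gamma=1$. Its value $\nu_c/N$ is therefore asymptotically Gaussian with standard deviation $(\pi/\sqrt2)N^{-3/2}$, which sharpens the upper bound of \cite{CM} to a limit law. If a fraction $\rho$ of the singular values equal one and the rest vanish, then $\gamma^2=2\rho-1$, and the variance goes to zero linearly at the transition. For independent Gaussian entries of variance $1/N$ we have $\gamma^2=1/2$, and recover the constants $\pi^2/4$ and $1/8$ of \cite{Zhou}.

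For rectangular games the support fraction depends on the spectrum as well. With independent Gaussian entries the Marchenko--Pastur law gives $\gamma^2=(1-\kappa)(\alpha-\kappa)/\kappa$, and (\ref{phi}) reduces to
\[
\frac1{a_1}+\frac1{\alpha a_2}=\frac1\kappa .
\]
This is the replica-symmetric solution of \cite{BE}, whose order parameters are $\hat w=\kappa$, $q_0=(\kappa-a_1)/m_1^2$ and $\nu_c=-\tau_2\sqrt{q_0}$. For a matrix with orthonormal columns and $\alpha<1$ we have $\zeta=\alpha K_2$ instead, and the equation becomes $f_1=-\alpha a_2$.

In summary, the value and support size of a rotationally invariant matrix game obey a joint central limit theorem at every aspect ratio, and the spectrum enters their means and the variance of the value only through $\bar\kappa(\gamma)$ and its derivative. The proof relies on rotational invariance throughout. It does not cover independent non-Gaussian entries, or the row and column correlations of \cite{BE}, which single out the constant vector. It also leaves open the critical case $\rho=\frac12\min(1,\alpha)$, for which the exact formula (\ref{exact2}) remains available.

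\end{document}
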